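# Geometric Spacing of the Optimal Input Rings for the AWGN Channel with Additive Radar Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a complex Gaussian channel with an average power constraint and with interference of constant amplitude and uniform phase. Shahi, Tuninetti and Devroye described its optimal input as an infinite family of concentric rings, without locating them. We prove that exactly one of two cases holds at each signal to noise ratio (SNR) and interference to noise ratio (INR). Either the gaps between the rings are bounded and the output density is Gaussian up to constant factors, or the radii satisfy $r_n=cq^n+O(1)$. In the geometric case we obtain the ratio $q$ and the decay of the ring probabilities from the Lagrange multiplier and one integer. The geometric case holds at every INR once the SNR is below an absolute constant. We do not decide whether the bounded case occurs at higher SNR. We also close a gap in the earlier proof of discreteness.

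## I. Introduction

A receiver that shares its band with a radar sees the radar pulses on top of its thermal noise. Shahi, Tuninetti and Devroye [1] model the pulses as an additive term of fixed amplitude whose phase is drawn uniformly at each channel use. Their main theorem states that the capacity achieving input lives on infinitely many concentric rings, with finitely many in each disc. Two questions remain: (i) where are the rings, and how many lie in a disc of radius $R$, and (ii) how much probability does each one carry?

### A. Past Work

The use of optimality conditions and analyticity to prove discreteness goes back to Smith [2], and to Shamai and Bar-David [3] for complex channels. Das [4] and Fahs and Abou-Faycal [5] gave criteria for the optimal input of a non-Gaussian additive channel to have bounded or unbounded support. Cheraghchi and Ribeiro [6] proved that the support is countably infinite for the Poisson channel with an average constraint. These results do not give the locations of the mass points.

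More is known for the Gaussian channel with a peak constraint $A$. Dytso, Yagli, Poor and Shamai [7] bounded the number of mass points by $O(A^2)$ by counting zeros, and our general upper bound uses their idea. Li [8] recently found the exact asymptotics, of order $A^{4/3}$, and reports an independent proof by Fan, Zou, Gao and Wang; see also [9]. That theory relies on the total positivity of the Gaussian kernel, which the radar kernel lacks. We know of no earlier spacing law for the radar channel.

One step of [1] needs repair. To exclude a continuous input, the kernel is inverted there on a function that need not decay. But if $J_0(a\rho)=0$, where $a$ is the radar amplitude, then the kernel annihilates the bounded function $J_0(\rho|y|)$. Null functions of this kind matter: Zhang [10] showed that for uniform noise the optimal input is absolutely continuous.

### B. Contributions

For every SNR and INR, Theorem 1 proves discreteness, bounds the number of rings in a disc, and establishes the dichotomy described in the abstract. In particular, if the gaps are unbounded, then the radii and probabilities follow explicit asymptotic laws.

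Theorem 2 proves that the geometric case holds below an absolute SNR threshold, uniformly in the INR. It also identifies the ratio at low SNR, where the lower bound of Theorem 1 on the number of rings is attained. In the geometric case, $n$ rings come doubly exponentially close to capacity.

### C. Paper organization

Section II sets up the problem. Section III proves the dichotomy, Section IV treats low SNR, and Section V considers finitely many rings. Section VI concludes, and the Appendices contain the technical proofs.

## II. Problem formulation and preliminary results

Logarithms are natural, and $\mathbb C$ is identified with $\mathbb R^2$. A radial function is also viewed as an even function on the real axis, and primes denote derivatives along that axis. The positive constants $C,c$ may change from line to line. Unless stated otherwise, they depend on the SNR and INR.

### A. System model

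The channel is
$$Y=X+W,\qquad W=V+Z,\qquad V=ae^{j\Theta},\qquad a=\sqrt{\mathsf I}>0, \tag{1}$$
with $\mathbb E|X|^2\le\mathsf S$ and $\mathsf S>0$. Here $\Theta$ is uniform on $[0,2\pi]$, $Z$ has density $\pi^{-1}e^{-|z|^2}$, and $X,\Theta,Z$ are independent. The characteristic function of $W$ is
$$J_0(a|\xi|)\,e^{-|\xi|^2/4}. \tag{2}$$

### B. Channel capacity

We take the following standard facts from [1, Secs. II-B and III]. The capacity $\mathsf C\le\log(1+\mathsf S)$ is attained by a circularly symmetric input $X$. There is a multiplier $\lambda\ge0$ such that
$$\psi(x):=\mathsf C+\lambda(|x|^2-\mathsf S)-D(P_{x+W}\|P_Y)\ge0\quad\text{for all }x, \tag{3}$$
with equality on the support of $X$.

The optimal output law is unique by strict concavity of entropy. It determines the input, because (2) is nonzero almost everywhere. Let $f$ be the optimal output density. Since $f$ vanishes at infinity, the divergence in (3) is unbounded, so $\lambda>0$. Taking $x=0$ gives $\lambda\mathsf S\le\mathsf C<\mathsf S$, so $\lambda<1$. Put
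$$b=1-\lambda,\qquad \kappa=1/b>1,\qquad d=a+1,\qquad T=X+V.$$

Define
$$\Lambda(y)=\log f(y)+|y|^2+c_0=\log\mathbb E\,e^{2\langle y,T\rangle-|T|^2}+\text{const}, \tag{4}$$
and let $\Psi(x)=\mathbb E\Lambda(x+W)$. Both functions are smooth, convex and radial. We choose the real constant $c_0$ so that $\psi(x)=\Psi(x)-b|x|^2$, and we set $u(y)=\Lambda(y)-b|y|^2$. Then
$$f(y)=e^{-\lambda|y|^2+u(y)-c_0},\qquad \mathbb Eu(x+W)=\psi(x)-b(\mathsf I+1). \tag{5}$$

### C. Basic bounds

By (4), $0\le\Lambda(y)-\Lambda(0)\le|y|^2+\mathsf S+\mathsf I$. Convexity and Jensen's inequality give, for $y\ge0$,
$$0\le\Lambda'(y),\ \Psi'(y)\le C(1+y),\qquad 0\le\psi(y)-u(y)\le C(1+y). \tag{6}$$
Here $C$ depends only on an upper bound for $\mathsf S+\mathsf I$.

Convexity also gives $\Lambda(x+W)\le\frac12\Lambda(x)+\frac12\Psi(x+2W)$. Taking expectations yields the local bound
$$\psi(x)-u(x)\le\mathbb E[\psi(x+2W)-\psi(x)]+4b(\mathsf I+1). \tag{7}$$

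## III. Main Result

**Theorem 1.** *Let $\mathsf S,\mathsf I>0$. The optimal input is unique, and its phase is uniform and independent of its modulus. The modulus takes values $r_0<r_1<\cdots\to\infty$ with probabilities $p_n>0$. As $R\to\infty$, the number $N(R)$ of radii in $[0,R]$ satisfies*
$$\frac{\log R}{\log\frac{1+\lambda}{1-\lambda}}-O(1)\le N(R)\le O(R^2).$$
*Moreover, exactly one of the following holds.*

*(G) There are an integer $k\ge0$ and a constant $c>0$ such that, with $q>1$ defined by $q^k(1+q)=2/(1-\lambda)$,*
$$r_n=cq^n+O(1),\qquad \log\frac1{p_n}=\Big(\frac{2q^{k+1}}{1+q}-1\Big)r_n^2+O(r_n).$$
*In particular, $N(R)=\log R/\log q+O(1)$.*

*(B) The gaps $r_{n+1}-r_n$ are bounded, and $ce^{-\lambda|y|^2}\le f(y)\le Ce^{-\lambda|y|^2}$ for all $y$.*

*Proof.* Either case implies the lower bound on $N(R)$, since $q\le(1+\lambda)/(1-\lambda)$ in (G). The main idea is that a long gap in the input creates a corner in $\Lambda$, and the corner forces two further gaps.

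**Discreteness.** The following is proved in Appendix A.

**Proposition 1.** *The function $\psi$ is not identically zero.*

Up to a constant, $\psi$ is the convolution of the density of $Z$ with $\chi(y)=\mathbb Eu(y+V)$, and $|\chi(y)|\le C(1+|y|^2)$. Hence $\psi$ extends from the real axis to an entire function with
$$|\psi(z)|\le C(1+|z|^2)e^{(\operatorname{Im}z)^2}.$$
By Proposition 1 and Jensen's formula, it has $O(R^2)$ zeros in $|z|\le R$. This proves discreteness and the upper bound on $N(R)$. If the support were bounded, then $\Psi$ would grow at most linearly, contradicting $\Psi(x)\ge b|x|^2$.

**Bounded gaps.** Call $(r_n,r_{n+1})$ gap $n$. Its length and relative length are
$$g_n=r_{n+1}-r_n,\qquad \delta_n=\frac{g_n}{r_n+r_{n+1}}.$$
At each radius, $\Psi(r_n)=br_n^2$ and $\Psi'(r_n)=2br_n$. Since $\Psi$ is convex,
$$0\le\psi\le bg_n^2/4,\qquad |\psi'|\le2bg_n\qquad\text{on gap }n. \tag{8}$$
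If the gaps are bounded, then (7) and (8) show that $u$ is bounded. By (5), case (B) holds.

**Splitting a gap.** Let $e^{\Lambda_m}$ be the contribution of ring $m$ to $e^\Lambda$. With $t=|r_m+V|$,
$$\Lambda_m(y)=\log p_m+\log\mathbb E\big[e^{-t^2}I_0(2yt)\big]+\text{const}. \tag{9}$$
The bounds $1-1/z\le I_1(z)/I_0(z)\le1$, valid for $z>0$ [11], give
$$\Lambda_m'\le2(r_m+a)\ \text{ on }[0,\infty),\qquad \Lambda_m'\ge2(r_m-d)\ \text{ on }[1,\infty). \tag{10}$$
Define the convex functions
$$\Lambda_n^-=\log\sum_{m\le n}e^{\Lambda_m},\qquad \Lambda_n^+=\log\sum_{m>n}e^{\Lambda_m}.$$
Their derivatives are weighted averages of the corresponding $\Lambda_m'$.

**Lemma 1.** *Let $z\ge0$. If $\Lambda_n^+(z)\ge\Lambda_n^-(z)$ and $(\Lambda_n^+)'(z)\ge2\beta$, then for $y\ge z$,*
$$u(y)\ge u(z)-\log2+b\big[(z-\kappa\beta)^2-(y-\kappa\beta)^2\big].$$
*If $\Lambda_n^-(z)\ge\Lambda_n^+(z)$ and $(\Lambda_n^-)'(z)\le2\alpha$, then the same inequality holds for $y\le z$, with $\alpha$ in place of $\beta$.*

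Indeed, in the first case $\Lambda(y)\ge\Lambda_n^+(y)\ge\Lambda(z)-\log2+2\beta(y-z)$, and we subtract $by^2$. The second case is symmetric.

For a gap with $g_n>2d$, put
$$\alpha=r_n+d,\qquad \beta=r_{n+1}-d,\qquad z^-=\kappa\alpha,\qquad z^+=\kappa\beta.$$
Let $y_n=z^-$ if $\Lambda_n^+\ge\Lambda_n^-$ at $z^-$. Otherwise, let $y_n=z^+$ if $\Lambda_n^+\le\Lambda_n^-$ at $z^+$. In the remaining case, let $y_n\in(z^-,z^+)$ be a point where the two functions agree.

Set $s^\pm=|y_n-z^\pm|$ and $\delta^\pm=s^\pm/z^\pm$. Lemma 1 and (10) give
$$u(y)\ge u(y_n)-\log2+b\big[(s^\pm)^2-(y-z^\pm)^2\big]\quad\text{for }|y-z^\pm|\le s^\pm. \tag{11}$$
Since $s^-+s^+=\kappa(g_n-2d)$, we also have
$$\alpha\delta^-+\beta\delta^+=(\alpha+\beta)\delta_n-2d. \tag{12}$$
Thus $\delta_n$ is almost a weighted average of $\delta^-$ and $\delta^+$. Let $L_n$ be the greatest length of a gap meeting $[y_n/\sqrt\kappa,\,2y_n]$. The next two lemmas are proved in Appendices B and C.

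**Lemma 2.** *(a) We have $r_{n+1}\le Cr_n$ for $n\ge1$.*

*(b) For each $A$ there is a constant $C_A$ with the following property. Suppose that $g_n$ is large enough, that $L_n\le Ag_n$, and that $\delta^\pm\ge\delta_n/2$ for a given sign. Then*
$$J^\pm=\{y:|y-z^\pm|<s^\pm-C_A\}$$
*is nonempty and lies in a gap of relative length at least $\delta^\pm-C_A/r_n$.*

**Lemma 3.** *There is a constant $C_0$ such that, whenever $g_n\ge C_0$, some $n'>n$ satisfies*
$$r_{n'}\le C_0r_n,\qquad r_{n'+1}\ge\sqrt\kappa\,r_n,\qquad \delta_{n'}\ge\delta_n-C_0/r_n.$$

**Convergence of the relative lengths.** Assume from now on that the gaps are unbounded. Let $\delta^*=\limsup\delta_n$, which is less than $1$ by Lemma 2(a).

Start from a sufficiently long gap $n_0=n$ and iterate Lemma 3. Then $r_{n_{i+2}}\ge\sqrt\kappa\,r_{n_i}$, so the losses sum to at most $C/r_n$. Since $\delta_nr_n\ge cg_n$,
$$\delta_{n_i}\ge\delta_n-C/r_n\ge\delta_n/2.$$
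Hence $g_{n_i}\ge g_n/2\ge C_0$, and the iteration never stops. It follows that $\delta^*>0$.

Call gap $m$ *$\epsilon$-extremal* if $\delta_m\ge\delta^*-\epsilon$. Starting the iteration from a distant $\epsilon/2$-extremal gap shows that
$$\text{for all large }R,\text{ some }\epsilon\text{-extremal gap }m\text{ has }R\le r_m\le C_0R. \tag{13}$$

Define $\sigma(n)\ge n$ by $r_{\sigma(n)}\le\kappa r_n<r_{\sigma(n)+1}$, and put $\theta=1-\delta^*/2$. The next lemma is proved in Appendix D.

**Lemma 4.** *There is a constant $K\ge1$ such that the following holds for all small $\epsilon>0$ and all $n\ge n(\epsilon)$. If gap $n$ is $\epsilon$-extremal, then:*

1. *$\sigma(n+1)=\sigma(n)+1$, and gaps $\sigma(n)$ and $\sigma(n+1)$ are $K\epsilon$-extremal;*
2. *$r_{\sigma(n)}\le\theta\kappa r_n$;*
3. *$\Lambda_n^+(y_n)=\Lambda_n^-(y_n)$ and $y_n=r_{\sigma(n)+1}+O(1)$.*

Consequently, a distant run of consecutive $\epsilon$-extremal gaps covering $[R_1,R_2]$ produces a run of $K\epsilon$-extremal gaps covering $[\theta\kappa R_1,\kappa R_2]$.

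Fix $i$ with $\theta^iC_0\le1$. Given a large $r$, use (13) to choose an $\epsilon$-extremal gap $m$ with $r/\kappa^i\le r_m\le C_0r/\kappa^i$. After $i$ steps, its run covers $[(\theta\kappa)^ir_m,\kappa^ir_m]$, which contains $r$. Every sufficiently distant gap is therefore $K^i\epsilon$-extremal. Since $i$ does not depend on $\epsilon$, we obtain $\delta_n\to\delta^*$. Equivalently,
$$r_{n+1}/r_n\to q:=\frac{1+\delta^*}{1-\delta^*}>1.$$

**Radii and probabilities.** Lemma 4 now applies to all large $n$. Thus $\sigma(n)=n+k$ for a fixed integer $k\ge0$, and $y_n=r_{n+k+1}+O(1)$.

By (10), the slope of $\Lambda_m^+-\Lambda_m^-$ on $[1,\infty)$ is at least $2(g_m-2d)$, which tends to infinity. Taking $m=n-1$ and $m=n$ shows that $\Lambda=\Lambda_n+o(1)$ on $[y_{n-1}+1,\,y_n-1]$. On that interval, (9) gives
$$\Lambda(y)=\log p_n-r_n^2+2r_ny+O(r_n).$$
The endpoints are within $O(1)$ of $r_{n+k}$ and $r_{n+k+1}$, where $\psi$ vanishes. By (6),
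$$\log p_n=r_n^2-2r_ny+by^2+O(r_n)\quad\text{for }y\in\{r_{n+k},\,r_{n+k+1}\}. \tag{14}$$
Subtract the two equations and divide by $g_{n+k}\ge cr_n$. This gives
$$r_{n+k+1}+r_{n+k}=2\kappa r_n+O(1), \tag{15}$$
and hence $q^k(1+q)=2\kappa$.

The root $q$ of $z^{k+1}+z^k-2\kappa$ is simple. Every other root $\zeta$ has $|\zeta|>q$ by the triangle inequality, so $r_n=o(|\zeta|^n)$. Any sequence with $w_n=o(|\zeta|^n)$ and $w_{n+1}-\zeta w_n=O(1)$ is bounded, because
$$w_n=-\sum_{i\ge0}\zeta^{-i-1}(w_{n+i+1}-\zeta w_{n+i}).$$
Removing these roots from (15) one at a time leaves $r_{n+1}-qr_n=O(1)$. Therefore $r_n=cq^n+O(1)$ with $c>0$.

Finally, substitute $y=q^{k+1}r_n+O(1)$ and $bq^{k+1}=2q/(1+q)$ in (14). This gives the formula for $p_n$, so (G) holds. ∎

## IV. The optimal input at low SNR

**Theorem 2.** *(a) There is an absolute constant $\mathsf S_0>0$ such that (G) holds for all $0<\mathsf S\le\mathsf S_0$ and all $\mathsf I>0$.*

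*(b) For each $\mathsf I>0$ and all sufficiently small $\mathsf S$, (G) holds with $k=0$. That is,*
$$r_n=c\Big(\frac{1+\lambda}{1-\lambda}\Big)^n+O(1),\qquad p_n=e^{-\lambda r_n^2+O(r_n)}.$$

*Proof.* Appendix E proves two estimates. First,
$$\psi(r)\ge\psi_0(r)-br^2-\mathsf S,\qquad \psi_0(r):=\mathbb E\log\frac{I_0(2a|r+W|)}{I_0(2a|W|)}. \tag{16}$$
Second, as $\mathsf S\to0$,
$$\lambda\to1\ \text{ if }a\text{ stays bounded},\qquad \liminf\lambda\ge\tfrac12\ \text{ if }a\to\infty. \tag{17}$$

**Part (b).** Fix $\mathsf I$ and take $\mathsf S$ small, so that $\kappa$ is large. In this part, constants depend only on $\mathsf I$. Call gap $n$ *wide* if $br_{n+1}\ge\frac32(r_n+a)$.

The function $\psi_0$ is even and strictly convex, $\psi_0(0)=0$, and $\psi_0(r)/r\to2a$. Hence (16) gives $\psi>0$ on $[a/4,\,1.9\kappa a]$. Since $r_0\le\sqrt{\mathsf S}<a/4$, a wide gap exists.

Let gap $n$ be wide, and put $R=r_{n+1}\ge\frac32\kappa a$. Suppose that $\Lambda_n^+<\Lambda_n^-$ at $1.2R$. Convexity and (10) would give
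$$\Lambda'(1.1R)\le\frac{\Lambda(1.2R)-\Lambda(1.1R)}{0.1R}\le2(r_n+a)+O(1/R).$$
By (6) and the Gaussian tail of $W$, it would follow that
$$2bR=\Psi'(R)\le\mathbb E\Lambda'(|R+W|)\le2(r_n+a)+O(1/R).$$
This contradicts wideness. So Lemma 1 applies with $z=1.2R$ and $\beta=R-d$. Together with (6), it gives
$$\psi(y)\ge-CR+b(y-1.2R)\big(2\kappa(R-d)-1.2R-y\big),\qquad y\ge1.2R.$$
The right side is concave in $y$. For large $\kappa$, it is positive at $1.25R$ and at $1.95\kappa R$. The gap containing these two points is again wide, because $1.95R\ge\frac32(1.25R+a)$.

There are thus infinitely many wide gaps, and (G) holds with $q\ge\frac32\kappa$. If $k\ge1$, then $q^2<2\kappa$, which is impossible. Hence $k=0$.

**Part (a): a consequence of bounded gaps.** Suppose that (B) holds along a sequence of parameters with $\mathsf S\to0$. Passing to a subsequence, either $a$ is bounded or $a\to\infty$. All constants below are uniform along the sequence.

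Let $G=\max(2r_0,\sup_ng_n)$. As in (8), $u\le\psi\le bG^2/4$ everywhere. Put
$$\phi=\sqrt{G^2/4-\kappa u}.$$
Convexity of $\Lambda$ gives $u(y+s)\ge u(y)+u'(y)s-bs^2$. Maximizing over $s$ shows that $|u'|\le2b\phi$, so $\phi$ is $1$-Lipschitz. By (5), $\mathbb E\phi(y+W)^2\le G^2/4+a^2+1$. Minkowski's inequality now gives, for $y\ge0$,
$$\phi(y)\le\sqrt{G^2/4+a^2+1}+1+\big(\mathbb E(|y+V|-y)^2\big)^{1/2}. \tag{18}$$

Suppose that Lemma 1 applies at $z$, and that the vertex of its parabola lies on the side of $z$ where the inequality holds, at distance $s$. Evaluating at the vertex gives
$$s\le\phi(z)+\sqrt\kappa. \tag{19}$$

**Rule out bounded INR.** Here $\kappa\to\infty$ by (17), and $\phi\le G/2+2d$ by (18). Applying (19) to the larger of $s^\pm$ gives
$$\kappa(g_n-2d)/2\le G/2+2d+\sqrt\kappa$$
whenever $g_n>2d$. Hence $G=O(1)$, $\phi=O(1)$ and $\|u\|_\infty=O(b)$.

Put $v=u+b(\mathsf I+1)$, $h=e^v$ and $U=\|v\|_\infty$. Then $U\to0$ and $\psi(x)=\mathbb Ev(x+W)$. Write $\gamma_s(y)=(\pi s)^{-1}e^{-|y|^2/s}$. Completing the square in (4) shows that
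$$h=\gamma_\kappa*\nu$$
for a positive measure $\nu$ carried by the support of $\kappa T$.

The density $f$ is proportional to $\gamma_{1/\lambda}h$. By (2), its Fourier transform vanishes at $|\xi|=j_0/a$, where $j_0$ is the first positive zero of $J_0$. Therefore
$$e^{-j_0^2/(4\lambda a^2)}\le\|h-1\|_\infty\le2U.$$
Thus $\ell=\log(1/U)$ is finite, $\ell\to\infty$, and $a^2\ell=O(1)$.

Fix a smooth radial Fourier cutoff equal to $1$ on $|\xi|\le\frac12$ and to $0$ on $|\xi|\ge1$. Let $\varphi_\Omega$ be the convolution kernel of its dilation to $|\xi|\le\Omega$. For $\kappa\Omega^2\ge1$,
$$\|\gamma_{\kappa/2}-\varphi_\Omega*\gamma_{\kappa/2}\|_1\le Ce^{-c\kappa\Omega^2}.$$
To see this, rescale to $\kappa=1$ and bound the $L^1$ norm by the $H^2$ norm of the Fourier transform.

Now $h=\gamma_{\kappa/2}*(\gamma_{\kappa/2}*\nu)$ and $0\le\gamma_{\kappa/2}*\nu\le2h$. Choose $\Omega^2=K_1b\ell$, with $K_1$ a sufficiently large absolute constant. Then $w=\varphi_\Omega*h-1$ has spectrum in $|\xi|\le\Omega$, and
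$$\|w-v\|_\infty=O(U^2),\qquad a\Omega\to0.$$

We use Bernstein's inequality: on functions with spectrum in $|\xi|\le\Omega$, each unit directional derivative has norm at most $\Omega$ in $L^1$ and in $L^\infty$. Averaging over $V$ therefore changes $w$ by at most $a\Omega\|w\|_\infty$. Also, convolution with $\gamma_s$ has the inverse $e^{-s\Delta/4}$ on such functions, of norm at most $e^{s\Omega^2/2}$. It follows that $\tilde\psi(x)=\mathbb Ew(x+W)$ satisfies
$$\|\tilde\psi\|_\infty\ge\tfrac14U^{1+K_1b/2},\qquad \|\tilde\psi-\psi\|_\infty=O(U^2).$$
Every point is within $G/2$ of a zero of $\psi$, so
$$\|\tilde\psi\|_\infty\le O(U^2)+\tfrac12G\Omega\|\tilde\psi\|_\infty.$$
As $U^2=o(\|\tilde\psi\|_\infty)$, we eventually have $G\Omega\ge1$. In particular, $a/G\to0$.

The support of $X$ misses an open disc of radius $0.4G$. Hence $\nu$ vanishes on an open disc of radius $\varrho=\kappa G/4$, with some center $y_*$. We detect this hole with a band-limited test function, of the kind used for sphere packing in [12].

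Fix a Schwartz function $\eta$ with compact spectrum, with $\int\eta=1$, and with $\eta\le0$ for $|y|\ge1$. One can take a multiple of $(1-|y|^2)\omega(y)^2$, where $\omega$ is real, band-limited and sufficiently concentrated at $0$. Put
$$\eta_*(y)=\varrho^{-2}\eta\big((y-y_*)/\varrho\big),\qquad \tilde\eta=e^{-\kappa\Delta/4}\eta_*.$$
Then $\int\tilde\eta=1$, $\|\tilde\eta\|_1\le Ce^{C\kappa/\varrho^2}$, and $\int\tilde\eta h=\int\eta_*\,d\nu\le0$. Consequently,
$$1\le\|\tilde\eta\|_1\|h-1\|_\infty\le CUe^{Cb/G^2}\le CUe^{Cb\Omega^2}=CU^{1-CK_1b^2}\longrightarrow0,$$
a contradiction.

**Rule out large INR.** Here $a\to\infty$, and $\kappa\ge2-o(1)$ by (17). Let $M(t)=\mathbb E|t+e^{j\Theta}|$. Parseval's identity gives
$$M(t)=\sum_{m\ge0}\binom{1/2}{m}^2t^{2m}\quad(0\le t\le1),$$
and $M(t)=tM(1/t)$. Thus
$$M(t)>1+\frac{t^2}4\quad(0<t\le1),\qquad M(t)>t+\frac1{4t}\quad(t\ge1). \tag{20}$$
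It follows that $2(M(t)-1)>t^2/2$ for $0<t\le2.6$. For $t\ge1$, this reduces to $(t-1)(t^2-3t+1)\le0$.

Uniformly for $0\le t\le2.6$, we have $\psi_0(ta)=2a^2(M(t)-1)+O(a)$. By (16), eventually $\psi>0$ on $[0.05a,\,2.6a]$. Since $r_0\le\sqrt{\mathsf S}$, we may choose a gap with
$$g_n\ge G-1\ge2.5a.$$

Put $z_0=r_{n+1}+a$. We claim that
$$\Lambda_m'(z_0)\ge2z_0-C\log a\qquad(m>n). \tag{21}$$
If $r_m-a\ge z_0$, this follows from (10). Otherwise $z_0\in[r_m-a,r_m+a]$. As $r_m\ge2.5a$, the numbers $z_0$, $z_0-1$ and $t=|r_m+V|$ are all comparable to $r_m$.

Since $I_0(z)\asymp e^z/\sqrt z$ for $z\ge1$, the quantity $e^{\Lambda_m(y)-y^2}$ is comparable to a fixed multiple of $\mathbb Ee^{-(y-t)^2}$ for $y\in\{z_0-1,z_0\}$. This expectation is always at most $1$. At $y=z_0$ it is at least $c/a$, because $t$ is an $a$-Lipschitz function of $\Theta$ that takes the value $z_0$. Now (21) follows from $\Lambda_m'(z_0)\ge\Lambda_m(z_0)-\Lambda_m(z_0-1)$.

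We may therefore use Lemma 1 at points $z\ge z_0$, with $\alpha=r_n+a$ and $\beta=z_0-C\log a$. There are two possibilities.

- If $\Lambda_n^+(z_0)\ge\Lambda_n^-(z_0)$, take $z=z_0$ and $s=\kappa\beta-z_0\ge(\kappa-1)g_n-C\kappa\log a$.
- Otherwise the two functions cross at some $z>z_0$. Take the larger of $\kappa\beta-z$ and $z-\kappa\alpha$ as $s$. Then $s\ge\kappa(g_n-C\log a)/2$.

In both cases $s\ge(\frac12-o(1))\kappa G$. Since $z\ge a$, (20) gives
$$\mathbb E(|z+V|-z)^2=2z^2+a^2-2azM(z/a)\le a^2/2.$$
Combine (18) and (19), divide by $G\ge2.5a$, and use $\kappa\ge2-o(1)$ and $\sqrt\kappa=o(\kappa G)$. The result is
$$1-o(1)\le\sqrt{0.25+0.16}+\frac{0.4}{\sqrt2}<0.93,$$
a contradiction. This proves part (a). ∎

## V. Inputs with finitely many rings

**Corollary 1.** *In case (G), and in particular whenever $\mathsf S\le\mathsf S_0$, an admissible input with $n$ rings achieves a rate of at least $\mathsf C-\exp(-cq^{2n})$ for all large $n$.*

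*Proof.* Let $X_n$ be $X$ conditioned on $|X|<r_n$. It satisfies the power constraint. By (G), $\epsilon=\mathbb P(|X|\ge r_n)\le\exp(-cq^{2n})$. Conditioning on the indicator of this event gives
$$\mathsf C\le I(X_n;X_n+W)+H_2(\epsilon)+\epsilon\log(1+\mathsf S/\epsilon),$$
where $H_2$ is the binary entropy. The claim follows after decreasing $c$. ∎

## VI. Conclusion

The rings of the optimal input either have bounded gaps or form a geometric progression up to a bounded error. Below an absolute SNR threshold, they form such a progression at every INR, so a disc of radius $R$ contains only $\Theta(\log R)$ rings.

We expect (G) to hold for all $\mathsf S,\mathsf I>0$, but we have not proved this. By Theorem 1, it would suffice to show that $f(y)e^{\lambda|y|^2}$ is unbounded. Our argument does not give a numerical value for $\mathsf S_0$, and it determines $k$ only in the range of Theorem 2(b).

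## VII. Appendices

### A. Proof of Proposition 1

Suppose that $\psi\equiv0$. Gaussian convolution is injective on continuous functions of polynomial growth, so $\chi$ is constant. Write $\Lambda(y)=\log F(|y|^2)+\text{const}$, where
$$F(s)=\mathbb E\big[e^{-|T|^2}I_0(2|T|\sqrt s)\big].$$
With $s_\Theta=r^2+a^2+2ar\cos\Theta$, we obtain
$$\mathbb E\log F(s_\Theta)=br^2+\text{const}\qquad(r\in\mathbb R). \tag{22}$$

The function $F$ is entire, positive on $[0,\infty)$, and satisfies $|F(s)|\le e^{|s|}$. If it had no zero, Hadamard's theorem would make $\log F$ affine. Then $Y$ would be Gaussian, which is impossible because (2) has zeros. So $F$ has a zero $s_1=z_1^2$ with $z_1\notin\mathbb R$.

Fix $\rho>|z_1|+a$. On $|s|<(\rho+a)^2$, write
$$\frac{F'(s)}{F(s)}=\sum_i\frac{m_i}{s-s_i}+H(s),$$
with finitely many distinct zeros $s_i$, multiplicities $m_i\ge1$, and $H$ holomorphic.

We have $r\,\partial_rs_\Theta=s_\Theta+r^2-a^2$. Also, $\mathbb E(s_\Theta-s_i)^{-1}$ is a branch of $P_i(r)^{-1/2}$, where
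$$P_i(r)=\big((r+a)^2-s_i\big)\big((r-a)^2-s_i\big).$$
Applying $r\,d/dr$ to (22) therefore gives
$$\sum_im_i(r^2-a^2+s_i)\,P_i(r)^{-1/2}=\tilde H(r),\qquad -\rho<r<\rho, \tag{23}$$
where $\tilde H$ is holomorphic on $|r|<\rho$. Each $P_i$ has four simple roots, since $s_i\notin[0,\infty)$.

Continue (23) along a loop that encircles $z_1+a$ and no other root of any $P_i$. Exactly the terms with $P_i(z_1+a)=0$ change sign. Subtracting the two identities shows that these terms sum to zero. Repeat the argument for this smaller sum at $z_1-a$.

An index $i\ne1$ could survive both steps only if $s_i=(z_1+2a)^2=(z_1-2a)^2$, which would force $z_1=0$. Hence the term $i=1$ vanishes identically. This is false, since $m_1\ge1$. ∎

### B. Proof of Lemma 2

(a) Take $y=(r_{n+1}-a)/2$. On rings beyond $n$ we have $|T|\ge2y$, and so $2\langle y,T\rangle-|T|^2\le0$. Thus $e^{\Lambda_n^+(y)}\le C\,\mathbb P(|X|>r_n)\to0$, whereas $\Lambda(y)\ge\Lambda(0)$. For large $n$, (6) and (10) give
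$$by^2-C(1+y)\le\Lambda(y)\le\Lambda_n^-(y)+\log2\le C+2(r_n+a)y.$$
Hence $r_{n+1}\le4\kappa r_n+C$, which proves (a).

(b) Apply (7) at $y_n$. On the event $2|W|\le(1-\kappa^{-1/2})y_n$, the increment of $\psi$ is at most $4bL_n|W|$ by (8). The complementary event contributes $O(1)$, by (6) and the Gaussian tail. Therefore
$$u(y_n)\ge-C(1+L_n).$$

By (a), the hypothesis $\delta^\pm\ge\delta_n/2$ implies $s^\pm\ge cg_n$. So $\kappa(\log2-u(y_n))\le C_As^\pm$ for a suitable $C_A$, and $s^\pm>C_A$ once $g_n$ is large. Since $s^2-C_As\ge(s-C_A)^2$ for $s\ge C_A$, inequality (11) gives $\psi\ge u>0$ on $J^\pm$.

The center $z^\pm$ exceeds $r_0$, so $J^\pm$ lies in a gap. Its relative length is at least $(s^\pm-C_A)/z^\pm\ge\delta^\pm-C_A/r_n$. ∎

### C. Proof of Lemma 3

Take $g_n$, and hence $n$, large. By Lemma 2(a), there is a constant $A\ge1$ such that every gap $m$ meeting $[y_n/\sqrt\kappa,2y_n]$ satisfies $r_m+r_{m+1}\le Ar_n$. Such a gap also has $r_{m+1}>\sqrt\kappa\,r_n$, and so $m\ge n$.

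If one of these gaps has $g_m>Ag_n$, then $m>n$ and $\delta_m\ge g_n/r_n\ge\delta_n$. We take $n'=m$.

Otherwise $L_n\le Ag_n$. Put $B=2d+2C_A$. For large $g_n$, we have $B/r_n\le\delta_n/2$.

If $\delta^+\ge\delta_n-B/r_n$, let $n'$ be the gap containing $J^+$. Lemma 2(b) gives the required relative length, and $n'>n$ because $z^+>r_{n+1}$.

If instead $\delta^+<\delta_n-B/r_n$, then (12) and $\beta\ge r_n$ give
$$\alpha(\delta^--\delta_n)=\beta(\delta_n-\delta^+)-2d>2C_A.$$
As $\alpha\le2r_n$, Lemma 2(b) shows that the gap $n'$ containing $J^-$ has $\delta_{n'}>\delta_n$. It is therefore not gap $n$, and $z^->r_n$ gives $n'>n$.

In the last two cases, the bounds on $r_{n'}$ and $r_{n'+1}$ follow from $\kappa r_n\le z^\pm\le Cr_n$. ∎

### D. Proof of Lemma 4

For small $\epsilon$, an $\epsilon$-extremal gap has $g_n\ge cr_n$. Thus $L_n\le Ag_n$ for a fixed $A$.

For large $n$, both $\delta^\pm$ are at most $\delta^*+\epsilon$. This is immediate when $\delta^\pm<\delta_n/2$. Otherwise it follows from Lemma 2(b) and the definition of $\delta^*$. Since $\beta/\alpha$ is bounded, (12) then gives
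$$\delta^*-C\epsilon\le\delta^\pm\le\delta^*+\epsilon.$$

For small $\epsilon$, Lemma 2(b) now applies with both signs. The intervals $J^-$ and $J^+$ contain $\kappa r_n$ and $\kappa r_{n+1}$, respectively, and lie in $K\epsilon$-extremal gaps. The left endpoint of $J^-$ is at most $\theta\kappa r_n$. Also $s^\pm>0$, so $\Lambda_n^+(y_n)=\Lambda_n^-(y_n)$.

If $J^-$ and $J^+$ lay in the same gap, the ratio of its endpoints would be at least
$$\frac{(1+\delta^-)(1+\delta^+)}{(1-\delta^-)(1-\delta^+)}-o(1).$$
For small $\epsilon$, this exceeds $(1+\delta^*)/(1-\delta^*)$ by a fixed amount, which is impossible for large $n$. So there is a radius in $[y_n-C_A,\,y_n+C_A]$. It remains to show that there is only one.

Since $\Lambda_n^+$ and $\Lambda_n^-$ agree at $y_n$, convexity and (10) give
$$\Lambda'(y_n+1)\ge2\beta-\log2,\qquad \Lambda'(y_n-1)\le2\alpha+\log2.$$
In the plane, $\partial_1\Lambda(x)=\Lambda'(|x|)x_1/|x|$ and $\partial_1^2\Lambda\ge0$. The density of $W$ is bounded below on bounded sets. For $|r-y_n|\le C_A$, it follows that
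$$\begin{aligned}
\Psi''(r)=\mathbb E\,\partial_1^2\Lambda(r+W)
&\ge c\int_{-1}^1\big[\partial_1\Lambda(y_n+2,x_2)-\partial_1\Lambda(y_n-2,x_2)\big]\,dx_2\\
&\ge c\big(\Lambda'(y_n+1)-\Lambda'(y_n-1)-C\big)\ \ge\ cg_n-C.
\end{aligned}$$
For large $n$, this exceeds $2b$. The nonnegative function $\psi$ is then strictly convex on this interval and has at most one zero there. The two gaps are therefore consecutive, and their common endpoint is $y_n+O(1)$. ∎

### E. Proof of (16) and (17)

The noise density is $f_W(y)=\pi^{-1}e^{-|y|^2-\mathsf I}I_0(2a|y|)$. Hence
$$D(P_{r+W}\|P_W)=r^2-\psi_0(r).$$
Jensen's inequality over $X$ in (4), with $\mathbb EX=0$, gives $f\ge e^{-\mathsf S}f_W$. Substituting in (3) and using $\mathsf C\ge\lambda\mathsf S$ proves (16).

For (17), condition (3) gives
$$D(P_{r+W}\|P_Y)\le\lambda r^2+\mathsf S.$$
Fix $r>0$ and let $\mathsf S\to0$, so that $X\to0$ in probability.

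If $a$ is bounded, pass to a subsequence along which $a\to a_\infty$. Lower semicontinuity of divergence and the bound $\psi_0(r)\le2ar$ give $\liminf\lambda\ge1-2a_\infty/r$. Now let $r\to\infty$.

If $a\to\infty$, then $|r+W|-a$ and $|Y|-a$ converge in law to $r\cos\Theta+Z_1$ and $Z_1$, respectively. Here $Z_1$ is a centered real Gaussian of variance $\frac12$, independent of $\Theta$. Data processing, lower semicontinuity and the Gaussian maximum entropy bound give
$$r^2\liminf\lambda\ge D(P_{r\cos\Theta+Z_1}\|P_{Z_1})\ge\tfrac12r^2-\tfrac12\log(1+r^2).$$
Letting $r\to\infty$ completes the proof. ∎
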